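\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Moments of normally distributed random matrices --\\ A short evaluation by last exits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be real symmetric matrices and let $U$ have independent standard
normal entries. Vassilieva (2013) expanded the expected trace of $(XUYU^t)^n$ in
monomial symmetric functions, using a bijection with decorated forests and a
Lagrange inversion in seven variables. We give a short proof of her formula that
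needs neither. By Wick's formula the coefficients count closed walks with paired
steps, and such a walk is encoded by three bijections whose last exits form a tree.
The intricate factor in the formula is, up to normalization, the probability of
this tree condition, and it equals a $2\times2$ determinant. The formula for
complex matrices follows as a special case.
\end{abstract}

\section{Introduction}

\subsection{Notation}
A partition $\la\vdash n$ has $\ell(\la)$ parts, $n_i(\la)$ of them equal to $i$,
and $Aut_\la=\prod_i n_i(\la)!$. The monomial symmetric function indexed by $\la$,
evaluated at the eigenvalues of a matrix $X$, is written $m_\la(X)$. We set
$\binom{a}{j,k}=a(a-1)\cdots(a-j-k+1)/(j!\,k!)$ for $j,k\ge0$, and
$\binom{a}{j,-1}=0$.

\subsection{Arrays and their weights}\label{sec:arrays}
We keep the notation of \cite{V13}. For $\la,\mu\vdash n$ and $r\ge0$, the set
$M^r_{\la,\mu}$ consists of the quadruples $\A=(P,P',Q,Q')$ of arrays of
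non-negative integers, indexed by $i\ge1$ and $j\ge0$, such that
\begin{align*}
n_i(\la)&=\mathbf 1_{i=i_0}+\sum_j(P+P')_{ij}, & r&=j_0+\sum_{i,j}j(P+P')_{ij},\\
n_i(\mu)&=\sum_j(Q+Q')_{ij}, & r&=\sum_{i,j}j(Q+Q')_{ij}
\end{align*}
for some $i_0\ge1$ and $j_0\ge0$, which are then determined by $\A$. Let
$p,p',q,q'$ be the sums of the entries of $P,P',Q,Q'$, and let $\A!$ be the
product of the factorials of all the entries. Put $\mathcal I(\A)=i_0$ if $r=0$,
and otherwise
\begin{multline*}
\mathcal I(\A)=\binom{i_0}{j_0,j_0}\Bigg[i_0-2j_0
+\frac{\big(j_0(n-p)-ri_0\big)\sum jQ'_{ij}}{r^2}\\
+\frac{\big(\sum((n-q)j-ir)Q'_{ij}\big)\big(\sum(i_0j-j_0(i-1))P_{ij}\big)}
{r^2(n-q-2r)}\Bigg],
\end{multline*}
where the sums run over $i$ and $j$. Finally, define
\begin{align}
w(\A)&=\prod_{i,j}\binom{i-1}{j,j}^{(P+Q)_{ij}}\binom{i-1}{j,j-1}^{(P'+Q')_{ij}},
\nonumber\\
F(\A)&=\frac{\mathcal I(\A)}{\A!}\,
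\frac{r!^2\,(n-q-2r)!\,(n-1-p-2r)!}{2^{2r-p'-q'}\,(n-p-q-2r)!}\;w(\A).
\label{eq:F}
\end{align}

As usual, $F(\A)=0$ if $\binom{i_0}{j_0,j_0}w(\A)=0$ or $p+q>n-2r$. For the other
arrays, two indeterminate forms can occur when $r>0$. They are left implicit in
\cite{V13}. We give them the values obtained by treating $n$ as a real variable
in \eqref{eq:F} and passing to the limit.
\begin{itemize}
\item[(a)] If $q=n-2r$, then $P=0$, and the last fraction in $\mathcal I(\A)$ is $0$.
\item[(b)] If $p=n-2r$, then $Q=0$, and the product $\mathcal I(\A)\,(n-1-p-2r)!$
is $\binom{i_0}{j_0,j_0}j_0/r$.
\end{itemize}
(In case (b) one has $i_0=2j_0$, and $i-1=2j$ whenever $P_{ij}>0$, so that the
bracket reduces to $(n-p-2r)j_0/r$.) Both forms already occur for $\la=\mu=(2)$.

\subsection{Main results}
Let $X,Y$ be real symmetric $N\times N$ matrices, and let $U$ be an $N\times N$
matrix of independent standard normal variables. For $n\geq1$ put
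$P_n^{\mathbb R}(X,Y)=\E\tr\big((XUYU^t)^n\big)$. Our purpose is a short proof of
the main theorem of \cite{V13}.

\begin{theorem}[Vassilieva]\label{thm:main}
We have
\[
P_n^{\mathbb R}(X,Y)=\sum_{\la,\mu\vdash n}m_\la(X)\,m_\mu(Y)\,Aut_\la\,Aut_\mu
\sum_{r\ge0}\ \sum_{\A\in M^r_{\la,\mu}}F(\A).
\]
\end{theorem}

For Hermitian $X,Y$ and independent standard complex normal entries
($\E|U_{ab}|^2=1$), put $P_n^{\mathbb C}(X,Y)=\E\tr\big((XUYU^*)^n\big)$. The case
$r=0$ of the argument gives the companion formula.

\begin{theorem}[\cite{MV09,V13}]\label{thm:complex}
With $1/k!=0$ for $k<0$, we have
\[
P_n^{\mathbb C}(X,Y)=n\sum_{\la,\mu\vdash n}m_\la(X)\,m_\mu(Y)\,
\frac{(n-\ell(\la))!\,(n-\ell(\mu))!}{(n+1-\ell(\la)-\ell(\mu))!}.
\]
\end{theorem}

Apart from elementary linear algebra, the only result used without proof is Wick's
formula \cite{I}: for centered jointly normal variables $Z_1,\dots,Z_{2n}$, the
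expectation $\E(Z_1\cdots Z_{2n})$ is the sum, over the partitions of
$\{1,\dots,2n\}$ into pairs, of the products $\prod_{\{k,l\}}\E(Z_kZ_l)$.

\subsection{Earlier computations}
Hanlon, Stanley and Stembridge \cite{HSS} identified the power sum coefficients of
$P_n^{\mathbb R}$ with connection coefficients of the double coset algebra. Goulden
and Jackson \cite{GJ} showed that these count locally orientable hypermaps. A first
monomial expansion, indexed by three-dimensional arrays, is due to Morales and
Vassilieva \cite{MV11}. The proof of Theorem~\ref{thm:main} in \cite{V13} starts
from \cite{HSS,GJ} and maps partitioned hypermaps bijectively to decorated forests.
It then passes to a second family of forests, applies Lagrange inversion to seven
generating series, and evaluates a sixfold binomial sum. Zonal polynomials lead to
a different expansion, with alternating signs \cite{V11}. We know of no other proof
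of Theorem~\ref{thm:main}.

The tools used below have clear antecedents. The encoding of a tour by its last
exits is the argument behind the BEST theorem \cite{AB}. Lass \cite{L} applied it
to one-face maps, and Bernardi \cite{B} extended this to non-orientable surfaces.
The tree of last exits, and the distinction between primed and unprimed vertices,
are also present in the forests of \cite{MV11,V13}. Lemma~\ref{lem:det} is a
probabilistic form of the enumeration of multitype trees by a determinant indexed
by the types, for which see Knuth \cite{K} and Bernardi and Morales \cite{BM14}.
Averaging the matrix-tree determinant over dependent choices, with cancellation by
an exchange, is a device found in \cite{BM15}.

What we add is the observation that, once a few local data are fixed, the last
exits are governed by four independent uniform injections. The factorials in
\eqref{eq:F} count these injections and their completions, and $\mathcal I(\A)$
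records the probability that they produce a tree. No generating series and no
binomial summation is needed.

\section{Combinatorial formulation}

\subsection{Paired walks}
Fix $\la,\mu\vdash n$. Take a complete bipartite graph with one white vertex for
each part of $\la$ and one black vertex for each part of $\mu$. The vertices are
distinguishable, and $i_v$ denotes the part attached to $v$.

\begin{definition}
A \textbf{walk} is a closed walk of $2n$ steps in this graph that starts at a white
vertex $\rho$, its \textbf{root}, and leaves each vertex $v$ exactly $i_v$ times.
A \textbf{paired walk} is a walk together with a partition of its steps into pairs,
the two steps of each pair running along the same edge. A pair is
\textbf{parallel} if its steps have the same direction, and \textbf{opposite}
otherwise.
\end{definition}

\begin{lemma}\label{lem:wick}
$P_n^{\mathbb R}(X,Y)=\sum_{\la,\mu\vdash n}L_{\la,\mu}\,m_\la(X)m_\mu(Y)$, where
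$L_{\la,\mu}$ is the number of paired walks.
\end{lemma}

\begin{proof}
The law of $U$ is invariant under orthogonal transformations on either side, so we
may take $X=\operatorname{diag}(x_a)$ and $Y=\operatorname{diag}(y_b)$. Then, with
$a_{n+1}=a_1$,
\[
\tr\big((XUYU^t)^n\big)=\sum_{a_1,b_1,\dots,a_n,b_n}\ \prod_{k=1}^n
x_{a_k}\,y_{b_k}\,U_{a_kb_k}\,U_{a_{k+1}b_k}.
\]
View the $a_k$ as white vertices and the $b_k$ as black ones. Each step of the
closed walk $a_1,b_1,\dots,a_n,b_n,a_1$ contributes the entry of $U$ indexed by its
edge. By Wick's formula, the expected product of these entries is the number of
ways to pair the steps along equal edges. So every monomial of
$m_\la(X)m_\mu(Y)$ has coefficient $L_{\la,\mu}$.
\end{proof}

\subsection{Profiles and a refinement of the main theorem}
In a paired walk, let $j_v$ be the number of parallel pairs leaving $v$. Call a
vertex $v\ne\rho$ \textbf{primed} if the last step leaving $v$ belongs to a
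parallel pair. There are $n$ steps in each direction, and an opposite pair contains
one step in each direction. Hence the $j_v$ have the same sum on the two colors.

\begin{definition}
A \textbf{profile} consists of a white vertex $\rho$, integers $j_v\ge0$ with the
same sum $r$ on each color, and a set of primed vertices not containing $\rho$.
The vertices other than $\rho$ form four \textbf{classes} $W,W',B,B'$: white
unprimed, white primed, black unprimed and black primed. The \textbf{array} of the
profile is $\A=(P,P',Q,Q')$, where $P_{ij},P'_{ij},Q_{ij},Q'_{ij}$ count the
vertices with $(i_v,j_v)=(i,j)$ in these four classes.
\end{definition}

Thus $\A\in M^r_{\la,\mu}$, with $(i_0,j_0)=(i_\rho,j_\rho)$, and the classes have
sizes $p,p',q,q'$. To choose a profile with a given array is to distribute, for
each $i$ and each color, the vertices with $i_v=i$ into groups of prescribed sizes.
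So each $\A\in M^r_{\la,\mu}$ comes from exactly $Aut_\la Aut_\mu/\A!$ profiles. By
Lemma~\ref{lem:wick}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:ref}
A profile with array $\A$ belongs to exactly $\A!\,F(\A)$ paired walks.
\end{theorem}

\begin{example}
Let $\la=\mu=(3)$. There are $6$ paired walks with $r=0$. With $r=1$ there are $3$
in which the black vertex is unprimed and $6$ in which it is primed. These are the
three nonzero values of \eqref{eq:F}, and their sum is $15=\E\,U_{11}^6$.
\end{example}

In the next two sections we fix a profile, with array $\A$, and write $s=n-2r$.

\section{Encoding by last exits}
Give each vertex $v$ a list of $i_v$ \textbf{exits}. A \textbf{routing} assigns to
each exit a \textbf{target} of the other color, so that every $v$ is the target of
exactly $i_v$ exits. For $v\ne\rho$, let $f(v)$ be the target of the last exit of
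$v$. We say that $f$ is a \textbf{tree} if it has no cycle, that is, if iterating
$f$ leads from every vertex to $\rho$. A walk defines a routing, in which the
$k$-th exit of $v$ stands for the $k$-th step leaving $v$.

\begin{lemma}[\cite{AB}]\label{lem:best}
This is a bijection between the walks with root $\rho$ and the routings for which
$f$ is a tree.
\end{lemma}

\begin{proof}
In a walk, the last departure from $f(v)$ comes after the last departure from $v$,
unless $f(v)=\rho$. So $f$ has no cycle.

Conversely, given a routing, start at $\rho$ and keep taking the first unused exit
of the current vertex. This is the only candidate for a preimage. Since a vertex
$v$ is entered at most $i_v$ times, the process can stop only at $\rho$, and the
exits of $\rho$ are then all used. If all the exits of a vertex $v$ are used, then
$v$ has been entered $i_v$ times, so all the exits with target $v$ are used. In
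particular the last exit, and hence every exit, of each $u$ with $f(u)=v$ is used.
When $f$ is a tree, induction from $\rho$ shows that every exit is used.
\end{proof}

To record the pairs as well, give each vertex $v$ a list of $j_v$ \textbf{ports}.

\begin{definition}
A \textbf{wiring} consists of the following data.
\begin{itemize}
\item[(i)] At each vertex $v$, a set of $j_v$ disjoint pairs of exits, called
\textbf{twins}. For $v\ne\rho$, the last exit must lie in a twin if and only if $v$
is primed. The remaining exits are \textbf{single}; there are $s$ of each color.
\item[(ii)] Three bijections: one between the white and the black single exits, one
from the white twins to the black ports, and one from the black twins to the white
ports.
\end{itemize}
\end{definition}

In a wiring, each exit is linked to a single exit or to a port, and we take the
owner of the latter as its target. Each $v$ is then the target of
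$(i_v-2j_v)+2j_v$ exits, so we have a routing and a map $f$.

\begin{lemma}\label{lem:wiring}
The number of wirings for which $f$ is a tree is $\prod_v j_v!$ times the number
of paired walks with the given profile.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:best}, such a wiring gives a walk. Taking the twins as parallel
pairs, and the linked single exits as opposite pairs, we get a paired walk with the
given profile. Conversely, a paired walk determines the twins, the links between
single exits, and the target of each twin. Of the $i_v$ steps entering $v$, exactly
$i_v-2j_v$ lie in opposite pairs. So $j_v$ twins have target $v$, and they can be
assigned to its ports in $j_v!$ ways.
\end{proof}

\section{Proof of the main theorem}
We prove Theorem~\ref{thm:ref} by counting the wirings of Lemma~\ref{lem:wiring}.

\subsection{The twins}
A set of $2j$ exits can be paired in $(2j)!/(2^jj!)$ ways. So at a vertex with
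$(i_v,j_v)=(i,j)$, the number of choices in (i) is $2^{-j}j!$ times
\[
\binom{i}{j,j}\ \text{ for the root},\qquad
\binom{i-1}{j,j}\ \text{ if $v\in W\cup B$},\qquad
2\binom{i-1}{j,j-1}\ \text{ if $v\in W'\cup B'$}.
\]
The total number of choices is therefore
\begin{equation}\label{eq:twins}
2^{p'+q'-2r}\binom{i_0}{j_0,j_0}\,w(\A)\prod_v j_v!.
\end{equation}
If this is zero, there is nothing more to prove. Otherwise fix one choice, and note
that $p',q'\le r$.

\subsection{The bijections}
Call a single exit \textbf{free} unless it is the last exit of a vertex of
$W\cup B$. There are $s-p$ free white exits and $s-q$ free black exits. A link
between two single exits that are not free creates a cycle of length $2$ in $f$, so
we may discard the wirings with such a link. If $p+q>s$, no wiring remains, in
agreement with $F(\A)=0$.

Assume $p+q\le s$. We choose the bijections (ii) by first linking the last exit of
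each vertex other than $\rho$, or the twin containing it. This amounts to four
arbitrary injections
\begin{align*}
W&\to\{\text{free black exits}\}, & W'&\to\{\text{black ports}\},\\
B&\to\{\text{free white exits}\}, & B'&\to\{\text{white ports}\},
\end{align*}
and $f(v)$ is the owner of the image of $v$. Whatever these injections are, they
extend to the three bijections in $(s-p-q)!\,(r-p')!\,(r-q')!$ ways. The number of
choices is thus
\begin{equation}\label{eq:bij}
\frac{(s-q)!}{(s-p-q)!}\,\frac{r!}{(r-p')!}\,\frac{(s-p)!}{(s-p-q)!}\,
\frac{r!}{(r-q')!}\cdot(s-p-q)!\,(r-p')!\,(r-q')!
=\frac{r!^2(s-p)!\,(s-q)!}{(s-p-q)!}.
\end{equation}
Let $\pi$ be the probability that $f$ is a tree when the four injections are
uniform and independent. By \eqref{eq:twins}, \eqref{eq:bij} and
Lemma~\ref{lem:wiring}, the number of paired walks with our profile is
\[
\binom{i_0}{j_0,j_0}\,\pi\;\frac{r!^2(s-p)!\,(s-q)!}{2^{2r-p'-q'}(s-p-q)!}\;w(\A).
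\]
In view of \eqref{eq:F} and convention (b), it remains to prove that
\begin{equation}\label{eq:goal}
(s-p)\binom{i_0}{j_0,j_0}\,\pi=\mathcal I(\A)\quad\text{if }s>p,
\qquad\qquad \pi=j_0/r\quad\text{if }s=p.
\end{equation}

\subsection{The probability of a tree}
We use the following lemma, which is proved in Annex~\ref{sec:annex}.

\begin{lemma}\label{lem:det}
Let $V$ be a disjoint union of finite classes $V_1,\dots,V_k$, and let
$f:V\to V\sqcup\{\rho\}$ be a random map. Assume that the restrictions of $f$ to
the classes are independent, and that exchanging the values of $f$ at two elements
of a class does not change its law. Let $K$ be a $k\times k$ matrix with
$K_{ab}=\Pr(f(v)\in V_b)$ whenever $v\in V_a$, and with column $b$ zero whenever
$V_b$ is empty. Then $f$ has no cycle with probability $\det(I-K)$.
\end{lemma}

Our map $f$ satisfies these hypotheses for the classes $W,W',B,B'$. Let
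$\alpha_0,\alpha,\alpha'$ be the proportions of the free white exits owned by
$\rho,W,W'$, and let $\beta_0,\beta,\beta'$ be the same proportions for the white
ports. Let $\gamma$ and $\delta$ be the proportions of the free black exits and of
the black ports owned by $B'$. Explicitly,
\begin{align*}
\alpha_0&=\frac{i_0-2j_0}{s-p}, & \alpha&=\frac{\sum(i-1-2j)P_{ij}}{s-p}, &
\gamma&=\frac{\sum(i-2j)Q'_{ij}}{s-q},\\
\beta_0&=\frac{j_0}{r}, & \beta&=\frac{\sum jP_{ij}}{r}, &
\delta&=\frac{\sum jQ'_{ij}}{r}.
\end{align*}
If one of the four sets of exits or ports is empty, then so is the class injected
into it. In that case we compute the proportions as if the set had one element,
owned by any vertex of the proper color. In all cases Lemma~\ref{lem:det} applies
with
\[
K=\begin{pmatrix}0&K_1\\K_2&0\end{pmatrix},\qquad
K_1=\begin{pmatrix}1-\gamma&\gamma\\1-\delta&\delta\end{pmatrix},\qquad
K_2=\begin{pmatrix}\alpha&\alpha'\\\beta&\beta'\end{pmatrix}.
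\]
Hence $\pi=\det(I-K_2K_1)$. Add the second column of $I-K_2K_1$ to the first, and
use $\alpha_0+\alpha+\alpha'=\beta_0+\beta+\beta'=1$. This gives
\begin{equation}\label{eq:pi}
\pi=\begin{vmatrix}\alpha_0&-\alpha\gamma-\alpha'\delta\\
\beta_0&1-\beta\gamma-\beta'\delta\end{vmatrix}
=\alpha_0+\delta(\beta_0-\alpha_0)+(\delta-\gamma)(\alpha_0\beta-\alpha\beta_0).
\end{equation}

Suppose first that $r$, $s-p$ and $s-q$ are positive. Substituting $s=n-2r$, we find
\begin{gather*}
(s-p)(\beta_0-\alpha_0)=\frac{j_0(n-p)-ri_0}{r},\qquad
\delta-\gamma=\frac{\sum((n-q)j-ir)Q'_{ij}}{r(n-q-2r)},\\
(s-p)(\alpha_0\beta-\alpha\beta_0)=\frac{\sum(i_0j-j_0(i-1))P_{ij}}{r}.
\end{gather*}
So the three terms of \eqref{eq:pi}, multiplied by $s-p$, are the three terms of
the bracket in $\mathcal I(\A)$. This proves \eqref{eq:goal}. The boundary cases
are also read off \eqref{eq:pi}.
\begin{itemize}
\item If $r=0$, then $s=n>p$ and $B'$ is empty. So $\gamma=\delta=0$ and
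$(s-p)\pi=i_0$.
\item If $r>0$ and $s=q>p$, then $W$ is empty. So $\alpha=\beta=0$ and the third
term vanishes, as in convention (a).
\item If $r>0$ and $s=p$, then $B$ is empty. So $\gamma=\delta=1$ and
$\pi=\beta_0=j_0/r$.
\end{itemize}
Thus \eqref{eq:goal} always holds, and Theorems~\ref{thm:ref} and~\ref{thm:main}
are proved.\qed

\section{Additional results}

\subsection{Complex matrices}
\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Repeat the proof of Lemma~\ref{lem:wick} with unitary invariance. A step from white
to black now contributes an entry of $U$, and a step from black to white the
conjugate of an entry. Since $\E\,U_{ab}^2=0$ and $\E|U_{ab}|^2=1$, only the paired
walks with $r=0$ are counted. They have no primed vertex, so their profile is just
the root $\rho$, and $p=\ell(\la)-1$, $q=\ell(\mu)$. By Theorem~\ref{thm:ref}, the
number of them with root $\rho$ is
\[
i_\rho\,\frac{(n-\ell(\la))!\,(n-\ell(\mu))!}{(n+1-\ell(\la)-\ell(\mu))!}.
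\]
The sum of $i_\rho$ over the white vertices is $n$.
\end{proof}

\subsection{Partitioned hypermaps}
The proof also recovers the meaning given in \cite{V13} to each separate term
$F(\A)$. Label the steps of a paired walk
$1,\widehat1,2,\widehat2,\dots,n,\widehat n$. In the notation of that paper, the
pairing of the steps is $f_3$, and the sets of steps incident to the white (resp.\
black) vertices are the blocks of $\pi_1$ (resp.\ $\pi_2$). Forgetting the names of
the vertices is therefore an $Aut_\la Aut_\mu$-to-one map from paired walks onto
partitioned locally orientable hypermaps, and it preserves $\A$. By
Theorem~\ref{thm:ref}, exactly $F(\A)$ of these hypermaps have array $\A$.

\section{Annex: random maps without cycles}\label{sec:annex}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Deleting an empty class changes neither side, so assume there is none. Let $T$ be
the $V\times V$ matrix with entries $T_{uv}=\mathbf 1_{f(u)=v}$. If $f$ has no
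cycle, then $T$ is nilpotent and $\det(I-T)=1$. If $f$ has a cycle, the rows of
$I-T$ indexed by that cycle sum to zero, and $\det(I-T)=0$. Writing $T_S$ for the
principal submatrix on $S$, we obtain
\[
\Pr(f\text{ has no cycle})=\E\det(I-T)=\sum_{S\subseteq V}(-1)^{|S|}\,\E\det T_S .
\]
Let $\overline T=\E\,T$. Its rows indexed by a given class are all equal. If $S$
contains two elements of one class, exchanging their values swaps two rows of $T_S$
and preserves its law, so $\E\det T_S=0=\det\overline T_S$. Otherwise the rows of
$T_S$ are independent, and $\E\det T_S=\det\overline T_S$ by multilinearity. The
probability is therefore $\det(I-\overline T)$.

Finally $\overline T=CD$, where $C_{va}=\mathbf 1_{v\in V_a}$ and row $a$ of $D$ is
the row of $\overline T$ common to the class $V_a$. Since $DC=K$, we conclude that
$\det(I-\overline T)=\det(I-DC)=\det(I-K)$.
\end{proof}

\begin{thebibliography}{99}

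\bibitem{AB} T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees in
oriented linear graphs, \emph{Simon Stevin} 28 (1951), 203--217.

\bibitem{B} O. Bernardi, An analogue of the Harer--Zagier formula for unicellular
maps on general surfaces, arXiv:1011.2311.

\bibitem{BM14} O. Bernardi and A. H. Morales, Counting trees using symmetries,
arXiv:1206.0598.

\bibitem{BM15} O. Bernardi and A. H. Morales, Some probabilistic trees with
algebraic roots, arXiv:1501.01135.

\bibitem{GJ} I. P. Goulden and D. M. Jackson, Maps in locally orientable surfaces,
the double coset algebra, and zonal polynomials, \emph{Canad. J. Math.} 48 (1996),
569--584.

\bibitem{HSS} P. J. Hanlon, R. P. Stanley and J. R. Stembridge, Some combinatorial
aspects of the spectra of normally distributed random matrices, \emph{Contemp.
Math.} 138 (1992), 151--174.

\bibitem{I} L. Isserlis, On a formula for the product-moment coefficient of any
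order of a normal frequency distribution in any number of variables,
\emph{Biometrika} 12 (1918), 134--139.

\bibitem{K} D. E. Knuth, Another enumeration of trees, \emph{Canad. J. Math.} 20
(1968), 1077--1086.

\bibitem{L} B. Lass, D\'emonstration combinatoire de la formule de Harer--Zagier,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 155--160.

\bibitem{MV09} A. H. Morales and E. A. Vassilieva, Bijective enumeration of
bicolored maps of given vertex degree distribution, \emph{DMTCS Proc.} AK
(FPSAC 2009).

\bibitem{MV11} A. H. Morales and E. A. Vassilieva, Bijective evaluation of the
connection coefficients of the double coset algebra, \emph{DMTCS Proc.} AO
(FPSAC 2011), 681--692; arXiv:1011.5001.

\bibitem{V11} E. A. Vassilieva, Explicit monomial expansions of the generating
series for connection coefficients, \emph{DMTCS Proc.} AR (FPSAC 2012), 123--134;
arXiv:1111.6215.

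\bibitem{V13} E. A. Vassilieva, Moments of normally distributed random matrices --
Bijective explicit evaluation, arXiv:1311.7690.

\end{thebibliography}

\end{document}
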